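\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\HT}{\mathrm{ht}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bbr}{B^{\mathrm{br}}}
\newcommand{\tmin}{t_{\min}}
\newcommand{\ed}{\overset{d}{=}}
\newcommand{\rem}{\medskip\noindent{\bf Remark. }}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}

\begin{document}

\title{The exploration process of inhomogeneous continuum random trees:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous, Miermont and Pitman identified the exploration process of an
inhomogeneous continuum random tree with summable parameters as an explicit
functional of a bridge with exchangeable increments. We give a short proof
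that uses no approximation by discrete trees. When the bridge has finitely
many jumps, the reflection principle gives the joint density of its values and
intermediate minima at the jump times and at $J$ uniform times. A triangular
change of variables turns this into the density of the line-breaking tree, on
an event whose probability tends to one with $J$. Truncation gives the general
case, and requires only that the bridge have a Brownian part.
\end{abstract}

\section{Introduction}

This paper connects two descriptions of the inhomogeneous continuum random
tree (ICRT) by computing one density in two ways.

A continuous function $f:[0,1]\to[0,\infty)$ vanishing at both endpoints
defines a pseudo-distance
\begin{equation}\label{coding}
d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f,\qquad s\le t .
\end{equation}
The quotient of $[0,1]$ by $\{d_f=0\}$ is a tree. It is rooted at the class of
$0$, and the image of Lebesgue measure is its mass measure. A random $f$ is an
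{\em exploration process} of the random tree it codes. A second way to produce
a random tree is {\em line-breaking}: cut the half-line at random points and
glue the pieces together. For the Brownian continuum random tree the two
methods agree, with $f$ equal to twice a Brownian excursion
\cite{A91,A93,LG93}. The ICRT of Camarri and Pitman \cite{CP} and Aldous and
Pitman \cite{AP00} is defined by line-breaking. Its exploration process was
found by Aldous, Miermont and Pitman \cite[Theorem 1]{AMP}, and that is the
theorem proved here.

\subsection{Statement of results}

Let $\theta=(\theta_0,\theta_1,\ldots)$ satisfy
\begin{equation}\label{param}
\theta_0>0,\qquad \theta_1\ge\theta_2\ge\cdots\ge0,\qquad
\sum_i\theta_i^2<\infty .
\end{equation}
Indices $i\ge1$ with $\theta_i=0$ are ignored throughout.

Take independent Poisson processes: $\Pi$ with intensity $\theta_0^2$ on
$\{(x,y):0\le y\le x\}$ and, for each $i\ge1$, a process
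$\xi_{i,1}<\xi_{i,2}<\cdots$ with rate $\theta_i$ on $(0,\infty)$. Each
$(x,y)\in\Pi$ gives a {\em cutpoint} $x$ with {\em joinpoint} $y$. Each
$\xi_{i,j}$ with $j\ge2$ is a cutpoint with joinpoint $\xi_{i,1}$. The mean
number of cutpoints in $[0,r]$ is at most $\frac12r^2\sum_{i\ge0}\theta_i^2$,
so they form a sequence $0<\eta_1<\eta_2<\cdots$ tending to infinity. Let
$\TT_1=[0,\eta_1]$, and obtain $\TT_{J+1}$ from $\TT_J$ by attaching the left
end of $(\eta_J,\eta_{J+1}]$ to the joinpoint of $\eta_J$. The ICRT is the
completion of $\bigcup_J\TT_J$; write $d_\TT$ for its distance. We call $0$
the {\em root}, $\eta_j$ {\em leaf $j$}, and $\xi_{i,1}$ {\em hub $i$}.

Next take a standard Brownian bridge $\Bbr$ and uniform variables
$U_1,U_2,\ldots$ on $[0,1]$, all independent, and put
\begin{equation}\label{bridge}
Z_t=\theta_0\Bbr_t+\sum_{i\ge1}\theta_i(\ind_{\{U_i\le t\}}-t),
\qquad 0\le t\le1 .
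\end{equation}
Almost surely the series converges uniformly \cite{Kal}, and $Z$ reaches its
infimum at a single time $\tmin$, where it is continuous \cite{Kn,Ber}. Reading
time modulo $1$, define the excursion $X_t=Z_{\tmin+t}-Z_{\tmin}$,
$0\le t\le1$. It jumps by $\theta_i$ at time $t_i=U_i-\tmin$ and has no other
jumps. Set
\begin{equation}\label{Ydef}
K_t=\Big\{\inf_{[u,t]}X:\ 0\le u\le t\Big\},\qquad Y_t=\Leb(K_t).
\end{equation}
The process $Y$ is continuous (Lemma \ref{Lpath}). Let $d$ be the
pseudo-distance (\ref{coding}) for $f=2Y/\theta_0^2$, and let $V_1,V_2,\ldots$
be independent uniform variables on $[0,1]$, independent of $\Bbr$ and
$(U_i)$.

Let $\VV$ be the set of names ``root'', ``leaf $j$'' and ``hub $i$''. Each
$v\in\VV$ has a {\em position} $p_v$, respectively $0$, $\eta_j$ or
$\xi_{i,1}$, and a {\em time} $s_v$, respectively $0$, $V_j$ or $t_i$.

\begin{thm}\label{T1}
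For every $\theta$ satisfying (\ref{param}),
\[
\big(d(s_u,s_v)\big)_{u,v\in\VV}\ \ed\ \big(d_\TT(p_u,p_v)\big)_{u,v\in\VV}.
\]
In particular, for every $J$, the subtree spanned by the root and
$V_1,\ldots,V_J$ in the tree coded by $2Y/\theta_0^2$ has the law of $\TT_J$.
That is, $2Y/\theta_0^2$ is an exploration process of the ICRT.
\end{thm}

The second assertion follows from the first, because a subtree spanned by
finitely many points is determined by their mutual distances. It is Theorem 1
of \cite{AMP}, which is stated for $\sum_{i\ge0}\theta_i^2=1$ and
$\sum_i\theta_i<\infty$ (the parameter space there then forces $\theta_0>0$).
The extension to all $\theta_0>0$ was conjectured in the same paper. Here it
costs one extra estimate, (\ref{tail}) below.

Multiplying $\theta$ by $\alpha>0$ divides both arrays by $\alpha$, in law.
{\em We therefore assume from now on that $\theta_0=1$.}

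\subsection{Discussion}

The proof in \cite{AMP} passes through discrete $\mathbf p$-trees. It needs
their convergence to the ICRT, the Skorokhod convergence of a modified
discrete excursion to $Y$, and large deviation bounds comparing that excursion
with the heights of the vertices. Its authors expected that a proof in the
continuum should exist, but did not have one. The later work that we know of
also uses discrete trees to pass between bridges and line-breaking. Wang
\cite{W} recovers the shapes of the trees $\TT_J$ from $X$ when $\theta_0=0$,
by way of $\mathbf p$-trees. Trees with prescribed degrees are studied through
bridges by Marzouk \cite{M} and through line-breaking by Blanc-Renaudie
\cite{BR21}. Comparing such limit theorems offers another route to the
non-summable case, and we claim no priority for that statement.

The argument below is closest to the treatments of the Brownian case by Le Gall
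\cite{LG93} and Pitman \cite{P99}, who compute the law of the values and
intermediate minima of the path at uniform times. Lemma \ref{Lzig} is that
computation with jumps inserted. The line-breaking density in Proposition
\ref{Pline} is of the kind studied by Aldous and Pitman \cite{AP99}. The
offsets of Section \ref{sec-proof2} correspond to the atoms of the
measure-valued exploration process of Le Gall and Le Jan \cite{LGLJ}, and to
the uniform angles of Blanc-Renaudie \cite{BR22}.

Two observations make these ingredients sufficient. First, the jump times are
themselves uniform, so they can be added to the sample; between sampled times
the path is then Brownian. Second, with finitely many hubs it is enough to
compare the two laws on trees in which every hub lies below a sampled leaf.
Such trees carry almost all the mass when $J$ is large, so we never have to
integrate out the remaining hubs.

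Apart from the facts quoted after (\ref{bridge}), which are needed to define
$X$, we use only textbook properties of Brownian motion and Poisson processes.

\section{The processes $X$ and $Y$}

For $t\ge t_i$ put
\[
R_i(t)=\Big(\inf_{[t_i,t]}X-X_{t_i-}\Big)^+ ,
\]
and let $R_i(t)=0$ for $t<t_i$. Thus $0\le R_i\le\theta_i$. The following lemma
is deterministic. The case $s=t$ gives $Y=X-\sum_iR_i$, which is the other
definition of $Y$ in \cite{AMP}.

\begin{lmm}\label{Lpath}
The process $Y$ is continuous. For $s\le t$ and $\mu=\inf_{[s,t]}X$,
\begin{equation}\label{minY}
\min_{[s,t]}Y=\Leb(K_s\cap[0,\mu])=\mu-\sum_{i:\,t_i\le s}R_i(t).
\end{equation}
If $R_i(t)>0$, then $\min_{[t_i,t]}Y=Y_{t_i}$.
\end{lmm}

\begin{proof}
Let $r\in[s,t]$. Since $X\ge\mu$ on $[s,r]$,
\begin{equation}\label{stack}
K_r\cap[0,\mu)=K_s\cap[0,\mu).
\end{equation}
Write $y$ for the measure of this set. As $K_r\subset[0,X_r]$, we get
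$y\le Y_r\le y+X_r-\mu$, and hence $\inf_{[s,t]}Y=y$. For $s<t$, the inclusion
$K_t\subset[0,X_{t-}]\cup\{X_t\}$ also gives $Y_t\le y+X_{t-}-\mu$. Therefore
$|Y_t-Y_s|\le\max(X_s,X_{t-})-\mu$. This bound tends to $0$ as $t\downarrow s$
and, because $X$ has no negative jumps, as $s\uparrow t$. So $Y$ is continuous.

The function $\phi(u)=\inf_{[u,t]}X$, $0\le u\le s$, is right-continuous and
nondecreasing from $0$ to $\mu$. Its range is $K_t\cap[0,\mu]$, of measure $y$.
Since $\phi(u-)=\min(X_{u-},\phi(u))$, its jumps are the $R_i(t)$ with
$t_i\le s$. The measure of the range is the total increase minus the jumps,
which proves (\ref{minY}).

Finally, if $R_i(t)>0$ and $s=t_i$, then $\mu>X_{s-}$, so at most one point of
$K_s$ lies outside $[0,\mu]$.
\end{proof}

\section{A common density for the two trees}\label{sec-common}

Suppose that $\theta$ has finite length $I\ge0$, meaning that
$\theta_1,\ldots,\theta_I$ are positive and the later terms vanish. Put
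\[
S=\theta_1+\cdots+\theta_I,\qquad g(L)=(L+S)\,e^{-L^2/2-SL}.
\]
A {\em $J$-tree} is a finite rooted unordered tree with positive edge lengths
$\ell_e$ such that
\begin{itemize}
\item the root has one child, and the childless vertices are labelled leaf
$1,\ldots,$ leaf $J$;
\item $I$ other non-root vertices are labelled hub $1,\ldots,$ hub $I$, and hub
$i$ has $c_i\ge1$ children;
\item every remaining non-root vertex, called a {\em fork}, has two children.
\end{itemize}
Forgetting the lengths gives the {\em shape}. Since the leaves are labelled, a
shape has no symmetries. Let $\nu_J$ be the measure on $J$-trees under which,
on each shape, the edge lengths have Lebesgue density
\begin{equation}\label{nu}
g(L)\prod_{i=1}^I\theta_i^{c_i},\qquad L=\sum_e\ell_e .
\end{equation}

\begin{prp}\label{Pline}
Let $E_J$ be the event that $\xi_{i,1}<\eta_J$ for all $i\le I$. On $E_J$,
the tree $\TT_J$ with its leaves and hubs labelled is a.s.\ a $J$-tree, and
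$P(E_J,\ \TT_J\in\cdot\,)=\nu_J$.
\end{prp}

In the tree coded by $2Y$, let $\SSS_J$ be the subtree spanned by the root, the
points $V_1,\ldots,V_J$ labelled as leaves, and the points $t_1,\ldots,t_I$
labelled as hubs. It need not be a $J$-tree, since a hub may have no child.

\begin{prp}\label{Ppath}
$P(\SSS_J\in A)\ge\nu_J(A)$ for every measurable set $A$ of $J$-trees.
\end{prp}

These are proved in Sections \ref{sec-line} and \ref{sec-expl}. We first deduce
the theorem.

\subsection{Proof of Theorem \ref{T1}}

It suffices to compare the two distance matrices indexed by a finite set
$G\subset\VV$.

\medskip\noindent{\em Finite length.}
Take $J$ at least as large as the index of every leaf in $G$. By Propositions
\ref{Pline} and \ref{Ppath}, the laws of the two matrices both dominate the
same measure, namely the image of $\nu_J$ under the map sending a tree to its
distance matrix on $G$. This measure has mass $P(E_J)$. So the two laws, which
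do not depend on $J$, are within $1-P(E_J)$ in total variation. Since
$\eta_J\to\infty$ and $I$ is finite, $P(E_J)\to1$, and the laws are equal.

\medskip\noindent{\em Infinite length.}
Use a superscript $I$ for the objects built from
$(1,\theta_1,\ldots,\theta_I)$ with the same $\Pi$, $\xi_{i,j}$, $\Bbr$ and
$U_i$, where $I$ is large enough to include the hubs in $G$. Couple the
sampling times by $V_j=V_j'-\tmin$ and $V_j^I=V_j'-\tmin^I$ modulo $1$, where
the $V_j'$ are uniform and independent of each other and of everything else.
We show that both truncated matrices converge in probability to the
untruncated ones.

There are finitely many cutpoints up to $\max_{v\in G}p_v$. So the
line-breaking matrix is a.s.\ unchanged by truncation once $I$ is large.

On the other side $Z^I\to Z$ uniformly, and uniqueness of the minimum gives
$\tmin^I\to\tmin$. Any finite family of the points $U_i,V_j'$ on the circle is
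therefore eventually in the same order seen from $\tmin^I$ as from $\tmin$. Fix
$u,v\in G$ and apply (\ref{minY}) to $X^I$, with $s=s_u^I$ and $t=s_v^I$. On
the event $s_u\le s_v$, the term $\mu$ and each term of the sum converge a.s.\
to their untruncated versions, because they are computed from values and infima
of $Z^I$ on fixed arcs. (Terms with $i>I$ are read as $0$.) If
$\sum_i\theta_i<\infty$, the bound $R_i^I\le\theta_i$ lets us pass to the limit
in the sum. Thus $\min_{[s_u^I,s_v^I]}Y^I\to\min_{[s_u,s_v]}Y$. This includes
the case $u=v$, so $d^I(s_u^I,s_v^I)\to d(s_u,s_v)$, and the summable case is
proved.

Without summability we bound the terms in mean. Let $\zeta_v$ be the $j$-th
smallest abscissa of $\Pi$ if $v$ is leaf $j$, and let $\zeta_v=p_v$ otherwise.
Then $p_v^I\le\zeta_v$ and $E\zeta_v<\infty$. Let $i\le I$ be such that hub $i$
is not $v$, so that $\xi_{i,1}$ is independent of $\zeta_v$. If
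$R_i^I(s_v^I)>0$, the last assertion of Lemma \ref{Lpath} places hub $i$ on the
path from the root to $v$ in the tree coded by $2Y^I$. By the finite-length
case, this has the same probability as in the line-breaking tree, where it
forces $\xi_{i,1}\le p_v^I$. Hence
\begin{equation}\label{tail}
E\,R_i^I(s_v^I)\le\theta_i\,P(\xi_{i,1}\le\zeta_v)\le\theta_i^2\,E\zeta_v .
\end{equation}
Each term of the sum in (\ref{minY}) converges in $L^1$, being bounded, and
(\ref{tail}) dominates the $L^1$ norms by a summable sequence independent of
$I$. So the sum converges in $L^1$, and we conclude as before. \qed

\section{The line-breaking tree}\label{sec-line}

\begin{proof}[Proof of Proposition \ref{Pline}]
Almost surely the joinpoints coming from $\Pi$ are distinct from each other,
from the hubs and from the cutpoints. So $\TT_J$ is a $J$-tree on $E_J$.

Fix a shape. For a $J$-tree of this shape, let {\em branch $j$} be the part of
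the path from the root to leaf $j$ that is not on the paths to the earlier
leaves. One branch starts at each fork, and $c_i-1$ branches start at hub $i$.
Lay branches $1,\ldots,J$ end to end along $[0,L]$, and give each non-root
vertex the position of the right end of the edge leading to it. These positions
are the partial sums of the edge lengths, in an order determined by the shape.
So the change of variables from lengths to positions has Jacobian $1$.

Write $x_j$ for the position of leaf $j$; thus $x_J=L$. Line-breaking produces
the given tree exactly when the following three conditions hold.
\begin{itemize}
\item[(a)] The points of $\Pi$ with abscissa less than $L$ are the pairs
$(x_j,y)$ such that branch $j+1$ starts at a fork with position $y$.
\item[(b)] For each $i$, the points $\xi_{i,1},\xi_{i,2},\ldots$ that are less
than $L$ are the position of hub $i$ and the $c_i-1$ values $x_j$ such that
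branch $j+1$ starts at hub $i$.
\item[(c)] There is a cutpoint at $L$.
\end{itemize}
Every position other than $L$ occurs exactly once as a coordinate in (a) or
(b). The Poisson density of (a) is $e^{-L^2/2}$, and that of (b) is
$\prod_i\theta_i^{c_i}e^{-\theta_iL}$. Given (a) and (b), all the hubs have
appeared, so cutpoints arrive at $L$ at rate $L+S$. The product of the three
factors is (\ref{nu}).
\end{proof}

\section{The exploration process}\label{sec-expl}

We keep the setting of Section \ref{sec-common} and put $n=I+J$.

\subsection{Peaks and valleys}

List the $I$ hubs and the first $J$ leaves as $\pi=(v_1,\ldots,v_n)$, in the
order of their times $\sigma_1<\cdots<\sigma_n$, and put $\sigma_0=0$. Let
$w_k$ be the jump of $X$ at $\sigma_k$. It equals $\theta_i$ if $v_k$ is hub
$i$, and $0$ if $v_k$ is a leaf. Define
\[
h_k=X_{\sigma_k-},\qquad m_k=\inf_{[\sigma_{k-1},\sigma_k]}X,
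\qquad 1\le k\le n ,
\]
so that $m_1=0$. We call $(\pi;h_1,m_2,h_2,\ldots,m_n,h_n)$ the {\em zigzag}
of $X$.

\begin{lmm}\label{Lzig}
On the event that the order is a given $\pi$, the vector
$(h_1,m_2,\ldots,m_n,h_n)$ has density
\[
2^ng(L),\qquad L=2\sum_{k=1}^n(h_k-m_k),
\]
on the set $\Delta_\pi$ defined by $h_1>0$ and
$0<m_k<\min(h_{k-1}+w_{k-1},\,h_k)$ for $2\le k\le n$.
\end{lmm}

\begin{proof}
Return to the circle on which $Z$ is defined. There the $n$ labels sit at the
points $U_i$ and $V_j+\tmin$, which are uniform and independent of each other
and of $\Bbr$. Fix $\pi$ and take the point labelled $v_n$ as origin. The law
of the increments of $\Bbr$ is invariant under rotation. So, once the jumps are
deleted, the increments of $Z$ from this origin form a Brownian bridge from $0$
to $-S$, independent of the $n$ points.

Restrict to the event that the labels have the cyclic order of $\pi$. They cut
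the circle into $n$ arcs, the $k$-th of which ends at $v_k$. The arc lengths
$(\tau_1,\ldots,\tau_n)$ have density $1$ with respect to
$d\tau_1\cdots d\tau_{n-1}$ on the simplex $\sum\tau_k=1$. Along arc $k$, let
the bridge fall by $a_k$ to its minimum on that arc, and then rise by $b_k$.
Thus $\sum(a_k-b_k)=S$.

Let $\varphi$ be the standard normal density, and let
$q_x(\tau)=x\tau^{-3/2}\varphi(x/\sqrt\tau)$ be the density of the Brownian
passage time to $x>0$. Then $q_x*q_y=q_{x+y}$. By the reflection principle, the
fall and rise of a Brownian motion over a time $\tau$ have joint density
$2q_{a+b}(\tau)$ on $(0,\infty)^2$. Conditioning the motion to end at $-S$, we
find that $(b_1,a_2,b_2,\ldots,a_n,b_n)$ has, given the arc lengths, the density
\[
\frac1{\varphi(S)}\prod_{k=1}^n2q_{a_k+b_k}(\tau_k)
\]
on the set where all the $a_k$ and $b_k$ are positive, with $a_1$ determined by
$\sum(a_k-b_k)=S$. Put $L=2\sum b_k$, so that $\sum(a_k+b_k)=L+S$. Integrating
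over the simplex gives
\[
\frac{2^nq_{L+S}(1)}{\varphi(S)}=2^ng(L).
\]

Now measure the levels of $Z$ from its minimum on the first arc:
\[
m_1=0,\qquad h_k=m_k+b_k,\qquad m_{k+1}=h_k+w_k-a_{k+1}.
\]
This change of variables is triangular with Jacobian $1$, and $a_1=h_n+w_n$.
The labels occur in the order $\pi$ in $X$ exactly when the first arc contains
$\tmin$, that is, when $m_2,\ldots,m_n>0$. In that case these levels are the
zigzag of $X$, and the constraints are those defining $\Delta_\pi$.
\end{proof}

\subsection{Proof of Proposition \ref{Ppath}}\label{sec-proof2}

We list the zigzags that produce a given $J$-tree, and add up their density.

Take a $J$-tree with $F$ forks; it has $n+F$ edges. {\em Decorate} it as
follows. Choose an order for the two edges leaving each fork. Give the edges
$e$ leaving hub $i$ distinct {\em offsets} $x_e\in(0,\theta_i)$, and order them
by decreasing offset. Set $x_e=0$ for all other edges. Under counting measure
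for the orders at forks and Lebesgue measure for the offsets, the decorations
have total mass
\begin{equation}\label{decor}
2^F\prod_i\theta_i^{c_i}.
\end{equation}
Define {\em levels} by $\lambda(\mathrm{root})=0$ and, for an edge $e$ from $u$
to its child $v$,
\[
\lambda(e)=\lambda(u)+x_e,\qquad \lambda(v)=\lambda(e)+\ell_e/2 .
\]
Say that $e$ {\em occupies} the interval $[\lambda(e),\lambda(v)]$. Let
$\Lambda(v)$ be the union of the intervals occupied by the edges between the
root and $v$. These intervals do not overlap, so $2\,\Leb(\Lambda(v))$ is the
height $\HT(v)$, the distance from $v$ to the root.

Let $\pi=(v_1,\ldots,v_n)$ list the hubs and leaves in depth-first order,
ancestors coming first. Let $u_1$ be the root, and for $k\ge2$ let $u_k$ be the
last common ancestor of $v_{k-1}$ and $v_k$. Let $e_k$ be the first edge of the
path from $u_k$ to $v_k$. Associate with the decorated tree the zigzag
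\begin{equation}\label{map}
(\pi;h_1,m_2,\ldots,m_n,h_n),\qquad h_k=\lambda(v_k),\quad m_k=\lambda(e_k).
\end{equation}

\medskip\noindent{\em Step 1: the zigzag lies in $\Delta_\pi$.}
After visiting $v_{k-1}$, depth-first search returns to $u_k$, takes $e_k$, and
then takes the first edge at each fork until it meets a labelled vertex, which
is $v_k$. So the paths from $u_k$ to $v_k$ partition the edges, and the $k$-th
path occupies exactly $[m_k,h_k]$. In particular $m_k<h_k$, and the total
length of the tree is $L=2\sum(h_k-m_k)$.

Let $k\ge2$. Then $u_k$ is not the root, so $m_k\ge\lambda(u_k)>0$. If
$u_k=v_{k-1}$, this vertex is a hub and $h_{k-1}<m_k<h_{k-1}+w_{k-1}$.
Otherwise the path to $v_{k-1}$ leaves $u_k$ by an edge $e$ that precedes
$e_k$, so $\lambda(u_k)\le m_k\le\lambda(e)<h_{k-1}$. Thus (\ref{map}) lies in
$\Delta_\pi$. Writing $\doteq$ for equality up to finitely many points, we have
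also shown in both cases that
\begin{equation}\label{rec}
\Lambda(u_k)\doteq\Lambda(v_{k-1})\cap[0,m_k],\qquad
\Lambda(v_k)=\Lambda(u_k)\cup[m_k,h_k].
\end{equation}
The recursion starts from $\Lambda(v_1)=[0,h_1]$.

\medskip\noindent{\em Step 2: the zigzag determines the decorated tree.}
By (\ref{rec}), it determines the heights of all the $u_k$ and $v_k$. In
depth-first order, the distance between $v_j$ and $v_k$, for $j<k$, is
\begin{equation}\label{dist}
\HT(v_j)+\HT(v_k)-2\min_{j<l\le k}\HT(u_l).
\end{equation}
So the zigzag determines the $J$-tree. The list $\pi$ then gives the order of
the edges at each vertex. The edges leaving a hub $v_j$ are the $e_k$ with
$u_k=v_j$, and their offsets are $m_k-h_j$.

\medskip\noindent{\em Step 3: if $X$ has the zigzag (\ref{map}), then $\SSS_J$
is the given tree.}
Since $X$ is continuous on $[\sigma_{k-1},\sigma_k)$, the infimum of $X$ over
$[u,\sigma_k]$ rises continuously from $m_k$ to $h_k$ as $u$ runs through that
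interval. Together with (\ref{stack}), this gives
\[
K_{\sigma_k}\doteq\big(K_{\sigma_{k-1}}\cap[0,m_k]\big)\cup[m_k,h_k].
\]
This is the recursion (\ref{rec}), so $K_{\sigma_k}\doteq\Lambda(v_k)$ for
every $k$. Lemma \ref{Lpath} now yields
\[
2Y_{\sigma_k}=\HT(v_k),\qquad 2\min_{[\sigma_{k-1},\sigma_k]}Y=\HT(u_k).
\]
Hence $d(0,\sigma_k)=\HT(v_k)$, and $d(\sigma_j,\sigma_k)$ equals (\ref{dist}).

\medskip\noindent{\em Step 4: change of variables.}
Fix the shape and the order of the edges at every vertex. The edges
$e_2,\ldots,e_n$ are the edges leaving hubs and the second edges leaving forks,
and an edge leaving a fork has the level of that fork. So the coordinates in
(\ref{map}) are the levels of the non-root vertices and of the edges leaving
hubs, each taken once. Each of these levels is the preceding one on the way
from the root (or $0$), plus one new variable, $\ell_e/2$ or $x_e$. The map
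from lengths and offsets to (\ref{map}) is therefore linear and triangular,
with Jacobian $2^{-(n+F)}$.

Let $A$ be a measurable set of $J$-trees of one shape. By Step 3, the event
$\{\SSS_J\in A\}$ occurs whenever the zigzag of $X$ comes from a decoration of
a tree in $A$. By Step 2, no zigzag is counted twice. By Step 1, Lemma
\ref{Lzig} gives these zigzags the density $2^ng(L)$, where $L$ is the length
of the tree. Using (\ref{decor}), we obtain
\[
P(\SSS_J\in A)\ \ge\ \int_A 2^ng(L)\cdot2^{-(n+F)}\cdot
2^F\prod_i\theta_i^{c_i}\ \prod_e d\ell_e\ =\ \nu_J(A).
\]
Summing over shapes completes the proof. \qed

\rem
For $I=J=1$, a $J$-tree is a path from the root through the hub to the leaf,
with edge lengths $\ell_1,\ell_2$. Its zigzags are $h_1=\ell_1/2$, $m_2=h_1+x$,
$h_2=m_2+\ell_2/2$, with $0<x<\theta_1$. Their density $4g(L)$ becomes
$g(L)\,d\ell_1\,d\ell_2\,dx$, and integrating out $x$ gives the factor
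$\theta_1$ in (\ref{nu}).

\section{Miscellaneous comments}

\noindent{\bf 1.}
Theorem 2 of \cite{AMP} describes the width process of the ICRT as a time
change of $X$, with no summability assumption. We have neither used nor
reproved it. Combined with Theorem \ref{T1}, it shows that the generalization
of Jeulin's identity in \cite[Corollary 1]{AMP} holds whenever $\theta_0>0$.

\medskip\noindent{\bf 2.}
The hypothesis $\theta_0>0$ is essential to the method: the Brownian part
supplies the density in Lemma \ref{Lzig}, and the distance is measured by
$2Y/\theta_0^2$. The proof says nothing about exploration processes when
$\theta_0=0$, nor about the convergence of discrete exploration processes
studied in \cite[Theorem 3]{AMP}.

\end{document}
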